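\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Perfect rings are direct limits of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every perfect ring of characteristic $p$ is a direct limit of
finitely generated complete intersections, and that the same holds modulo
$p^n$ for every $p$-torsion-free perfectoid ring. This applies to the absolute
integral closure $R^+$ of any domain. We also show that a Noetherian domain $R$
of characteristic $p$ is regular if and only if $R^+$ is a direct limit of
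local complete intersection $R$-algebras.
\end{abstract}

\maketitle

The absolute integral closure $R^+$ of a domain $R$ is obtained by normalizing
$R$ in an algebraic closure of its field of fractions. Fix a prime $p$. However
singular $R$ may be, $R^+$ behaves very well at $p$. For excellent local $R$ of
characteristic $p$ it is a big Cohen--Macaulay algebra \cite{HH}, and Bhatt
proved the corresponding statement for $R^+/pR^+$ in mixed characteristic
\cite{BhCM}. Combined with Kunz's theorem \cite{Kunz}, the first result makes
flatness of $R^+$ a test for regularity. Aberbach \cite{Ab}, improving on
Schoutens \cite{Sch}, showed that the vanishing of $\Tor_1^R(R^+,k)$ is already
enough, where $k$ is the residue field. Bhatt, Iyengar and Ma \cite{BIM} and
Hayashi \cite{Hay} extended this to higher Tor modules and to perfect and
perfectoid algebras. All of these theorems describe $R^+$ as a \emph{module}.
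They do not say what kind of \emph{ring} it is: how mild can we make the
singularities of Noetherian rings that approximate it?

The model for an answer is Popescu's theorem \cite{Pop}, by which every regular
Noetherian $\Fp$-algebra is a direct limit of smooth ones. For valuation rings
there are results of the same kind. Antieau and Datta deduce from Temkin's
inseparable local uniformization that perfect valuation rings are limits of
smooth algebras \cite{AD}, and Popescu writes large classes of valuation rings
as limits of complete intersections \cite{PopV,PopE}. For $R^+$ the obvious
approximations are the module-finite extensions of $R$, and these cannot in
general be chosen even Cohen--Macaulay \cite{BhSmall}. On the other hand,
perfect and perfectoid rings are quasisyntomic \cite[\S4]{BMS2}. This is a
condition on the cotangent complex which, for $p$-complete Noetherian rings,
characterizes local complete intersections \cite{Av}. It suggests an answer,
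but it does not produce any complete intersections.

We produce them here. Every perfect $\Fp$-algebra is a direct limit of complete
intersections, with no finiteness or normality hypothesis, and so is $B/p^nB$
for every $p$-torsion-free perfectoid ring $B$ (Theorem~\ref{main}). Behind this
is a fact about ordinary rings: some power of the Frobenius endomorphism of any
finitely generated $\Fp$-algebra factors through a complete intersection. The
relative version of the theorem characterizes regular rings
(Theorem~\ref{kunz}). We end by showing that the complete intersections
approximating $R^+$ cannot in general be taken regular in codimension three, or
flat over $R$. Nothing is claimed about $R^+$ in equal characteristic zero, or
about perfectoid rings before reduction modulo $p^n$.

Rings are commutative, $F$ is the Frobenius endomorphism, and $q=p^e$. An
$\Fp$-algebra is \emph{perfect} if $F$ is bijective; such a ring is reduced.
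Direct limits are filtered, and their maps need not be injective. Let $\Lambda$
be $\Z/p^n$ for some $n\ge1$. A \emph{complete intersection over $\Lambda$} is
a ring
\[
T=\Lambda[y_1,\dots,y_m]/(g_1,\dots,g_r)\qquad\text{with}\qquad \dim T\le m-r .
\]
Then the $g_i$ form a regular sequence at each prime containing them, also
modulo $p$. Hence $T$ is Cohen--Macaulay and flat over $\Lambda$. An algebra
over a Noetherian ring $R$ is \emph{lci} if it has the form
$R[y_1,\dots,y_m]/J$ with $J$ locally generated by a regular sequence. We use
the following criterion throughout \cite[Tag 07C3]{Stacks}. An $R$-algebra $B$
is a direct limit of members of a given class of finitely presented
$R$-algebras if and only if every map to $B$ from a finitely presented
$R$-algebra factors through a member of the class.

The first lemma turns any list of equations into a regular sequence. The new
equations involve extra variables, but they still force the old equations to
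hold up to nilpotents. The choice of the $h_i$ is the prime avoidance argument
familiar from linkage.

\begin{lemma}\label{perturb}
Let $P$ be a Cohen--Macaulay Noetherian ring and $I=(f_1,\dots,f_r)$ an ideal.
There are polynomials $h_i\in P[u_1,\dots,u_{i-1}]$ such that the elements
$g_i=f_i-h_iu_i$ and the ring $T=P[u_1,\dots,u_r]/(g_1,\dots,g_r)$ have the
following properties.
\begin{enumerate}
\item Each $g_i$ is a nonzerodivisor modulo $(g_1,\dots,g_{i-1})$.
\item $T/(u_1,\dots,u_r)T=P/I$.
\item The ideal $IT$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g_1,\dots,g_{i-1}$ have been found, so that the ring
\[
T_{i-1}=P[u_1,\dots,u_{i-1}]/(g_1,\dots,g_{i-1})
\]
is Cohen--Macaulay. For each minimal prime of $T_{i-1}$ that contains $f_i$,
choose an element outside that prime and inside all the other minimal primes.
Let $h_i$ be a lift of the sum of these elements. Then each minimal prime $\p$
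of $T_{i-1}$ contains exactly one of $f_i$ and $h_i$.

The associated primes of $T_{i-1}[u_i]$ are the ideals $\p[u_i]$, and
$f_i-h_iu_i$ lies in none of them. This proves (1). The product $f_ih_i$ lies
in every $\p$, so it is nilpotent in $T_{i-1}$. In $T$ we have
$f_i^2=f_ih_iu_i$, which proves (3). Part (2) is clear.
\end{proof}

Suppose that $P$ has characteristic $p$, put $A=P/I$, and choose $q=p^e$ with
$f_i^q=0$ in $T$ for all $i$. The map $P\to T$ given by $a\mapsto a^q$ then
kills $I$. Together with (2) this gives a factorization
\begin{equation}\label{frob}
A\xrightarrow{\ \alpha\ }T\xrightarrow{\ \pi\ }A,\qquad \pi\alpha=F^e .
\end{equation}
If $P$ is a polynomial ring over $\Fp$, then $T$ is a complete intersection
over $\Fp$. One immediate consequence is that every $F$-pure quotient of a
regular ring is a pure subring of a local complete intersection ring, since
$\alpha$ is pure whenever $F^e$ is.

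The factorization \eqref{frob} is all that is needed for perfect rings. A
perfectoid ring is cut out of a ring of Witt vectors by one further equation,
and to treat it we must keep that equation a nonzerodivisor on $T$. The
components of $T$ give no such guarantee. We will repair the offending
components one at a time, by moving the map $\alpha$ along an arc. The
denominators of the arc are controlled by the classical argument behind
Eisenstein's theorem on algebraic power series, which we recall.

\begin{lemma}\label{eis}
Let $K$ be a field, and let $y\in K[[\tau]]$ be separable algebraic over
$K(\tau)$. There are polynomials $G,H\in K[\tau,W]$ and a series
$w\in\tau K[[\tau]]$ such that
\[
w=\tau\, G(\tau,w)\qquad\text{and}\qquad y=y(0)+\tau H(\tau,w).
\]
\end{lemma}

\begin{proof}
Choose $Q\in K[\tau,Y]$ with $Q(\tau,y)=0$ and $Q_Y(\tau,y)\ne0$, and let $m$
be the order of $Q_Y(\tau,y)$. Write $y=y_0+\tau^{m+1}w$ with $y_0\in K[\tau]$
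and $w\in\tau K[[\tau]]$. Then $Q_Y(\tau,y_0)=\tau^m(b+\tau c)$ with
$b\in K^\times$ and $c\in K[\tau]$. Hence
\[
Q(\tau,y_0+\tau^{m+1}W)=Q(\tau,y_0)+\tau^{2m+1}(b+\tau c)W+\tau^{2m+2}W^2Q_2
\]
for some $Q_2\in K[\tau,W]$. Setting $W=w$ shows that $\tau^{2m+2}$ divides
$Q(\tau,y_0)$. After division by $b\tau^{2m+1}$, the right side therefore has
the form $W-\tau G(\tau,W)$. Take $H=(y_0-y(0))/\tau+\tau^mW$.
\end{proof}

Over any ring $C$, an equation $W=\tau G(\tau,W)$ has exactly one solution in
$C[[\tau]]$, because it determines the coefficients recursively.

\begin{prop}\label{move}
Let $S$ be a perfect $\Fp$-algebra, $t\in S$ a nonzerodivisor, and
$A\subseteq S$ a finitely generated subring containing $t$. Then the inclusion
factors as
\[
A\xrightarrow{\ \alpha\ }T\xrightarrow{\ \sigma\ }S,
\]
where $T$ is a complete intersection over $\Fp$ and $\alpha(t)$ is a
nonzerodivisor of $T$.
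\end{prop}

\begin{proof}
We may assume that $S\neq0$. By a \emph{model} we mean a factorization
$A\xrightarrow{\alpha}C\xrightarrow{\sigma}S$ of the inclusion in which
$C=T_\red$ for some complete intersection $T$ over $\Fp$. A minimal prime of
$C$ is \emph{bad} if it contains $\alpha(t)$. Models exist: write $A=P/I$ with
$P$ a polynomial ring, and apply Lemma~\ref{perturb}. The map $P\to T_\red$
kills $I$, and $\pi$ factors through $T_\red$ since $A$ is reduced.

It is enough to find a model with no bad primes. Indeed, given one, choose
$q=p^e$ so that the $q$th power of every nilpotent element of $T$ is zero.
Taking $q$th powers of lifts defines a ring map $C\to T$. Replace $\alpha$ by
its composite with this map, and replace $\sigma$ by the composite of
$T\to C$ with $F^{-e}\sigma$. We again have a factorization of the inclusion.
The image of $t$ lies in no minimal prime of the Cohen--Macaulay ring $T$, so
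it is a nonzerodivisor.

Now take a model with minimal primes $\p_0,\dots,\p_s$, where $\p_0$ is bad. We
construct a model with fewer bad primes. Put $D=C/\p_0$, let $K$ be its
fraction field, and let $x\colon A\to K$ be the map induced by $\alpha$. Choose
$h\in C$ outside $\p_0$ and inside $\p_1,\dots,\p_s$. Since $C$ is reduced, the
ideal $hC$ maps bijectively onto $hD$, and $h\alpha(t)=0$. Thus
$\sigma(h)t=0$, and so
\[
\sigma(h)=0 .
\]

\emph{Step 1: we may replace $K$ by any finite extension $L$, without changing
the number of bad primes or the map $x$.} By induction it is enough to treat
$L=K(\theta)$. Multiply $\theta$ by $h$ and by a common denominator of the
coefficients of its minimal polynomial. All nonleading coefficients of the
minimal polynomial then lie in $hD$. Lift it to a monic polynomial
$\phi\in C[z]$ with nonleading coefficients in $hC$, and set
$C'=(C[z]/(\phi))_\red$.

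If $\tilde\phi\in T[z]$ is a monic lift of $\phi$, then $T[z]/(\tilde\phi)$ is
a complete intersection whose reduction is $C'$. Since $\sigma(h)=0$, the map
$\sigma$ extends to $C'$ by $z\mapsto0$. So $C'$ is a model. The algebra
$C[z]/(\phi)$ is finite and free over $C$. Its fiber at $\p_0$ is $L$, and its
fiber at $\p_j$ for $j\geq1$ is defined by a power of $z$. Hence $C'$ has
exactly one minimal prime over each $\p_j$ and no others. That prime is bad
exactly when $\p_j$ is, and the one over $\p_0$ has residue field $L$.

\emph{Step 2: an arc.} Let $\bar K$ be an algebraic closure of $K$. The map $x$
defines a closed point of $\Spec(A\otimes_{\Fp}\bar K)$. In the local ring at
this point, $t$ is a nonunit and a nonzerodivisor, so it extends to a system of
parameters. The remaining parameters cut out a curve, and we choose an
irreducible component of this curve through the point. The function $t$ is not
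identically zero on it. Normalize the component, choose a point above $x$, and
let $\tau$ be a uniformizer there. Expansion in $\tau$ gives a ring map
\[
\gamma\colon A\to\bar K[[\tau]],\qquad \gamma\equiv x \bmod \tau,\qquad
\gamma(t)\neq0 .
\]
The function field of the curve is finite and separable over $\bar K(\tau)$,
because $d\tau\ne0$.

Let $a_1,\dots,a_m$ generate $A$. Lemma~\ref{eis} gives polynomials
$G_i,H_i\in\bar K[\tau,W_i]$ and series $w_i$ with
\begin{equation}\label{arc}
w_i=\tau G_i(\tau,w_i),\qquad \gamma(a_i)=x(a_i)+\tau H_i(\tau,w_i).
\end{equation}
By Step 1 we may assume that the finitely many coefficients of the $G_i$ and
$H_i$ lie in $K$. We keep the notation $C$, $D$, $h$ for the new model. Let
$d\in D$ be a common denominator of these coefficients, and put $c=dh$. The
substitution $\tau\mapsto c\tau$ preserves the properties of $\gamma$. It
replaces $G_i$ by $cG_i(c\tau,W_i)$ and $H_i$ by $cH_i(c\tau,W_i)$. So we may
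assume that all coefficients of $G_i$ and $H_i$ lie in $hD$. We lift them to
$hC$, and use the same letters for the lifted polynomials.

\emph{Step 3: the new model.} Set
\[
C_1=C[\tau,W_1,\dots,W_m]/\bigl(W_i-\tau G_i(\tau,W_i):1\le i\le m\bigr).
\]
Solving the equations gives a map $\iota\colon C_1\to C[[\tau]]$. Modulo
$\tau^N$, repeated substitution expresses each $W_i$ as a polynomial in $\tau$.
Hence $\iota$ is an isomorphism modulo every power of $\tau$. By Krull's
intersection theorem, its kernel is killed by an element $v\in1+\tau C_1$. We
may take $v$ to be a multiple of the Jacobian determinant
$\prod_i(1-\tau\,\partial G_i/\partial W_i)$. Then $C'=C_1[1/v]$ is \'etale
over $C[\tau]$, and $\iota$ gives inclusions
\begin{equation}\label{embed}
C'\subseteq C[[\tau]]\subseteq\prod_{j=0}^s (C/\p_j)[[\tau]].
\end{equation}
In particular $C'$ is reduced, and $\dim C'\le\dim C+1$. The ring $C'$ is
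presented over $C$ by $m+2$ variables and $m+1$ relations. Lifting these
relations to $T$ gives a complete intersection whose reduction is $C'$.

Consider the elements $b_i=\alpha(a_i)+\tau H_i(\tau,W_i)$ of $C'$. In the
factor $j=0$ of \eqref{embed}, the element $b_i$ becomes $\gamma(a_i)$, by
\eqref{arc} and the uniqueness of $w_i$. In a factor with $j\ge1$ we have
$h=0$, so $b_i$ becomes the class of $\alpha(a_i)$. In every factor, therefore,
the $b_i$ satisfy all the relations among the $a_i$. So $a_i\mapsto b_i$
defines a ring map $\alpha'\colon A\to C'$. Let $\sigma'$ be the composite of
$\sigma$ with the map $C'\to C$ that sets $\tau=0$. Then
$\sigma'\alpha'=\sigma\alpha$, and $C'$ is a model.

Let $\q_j$ be the kernel of the map from $C'$ to the $j$th factor of
\eqref{embed}. These primes intersect in zero, so every minimal prime of $C'$
is one of them. For $j\geq1$ we have $\alpha'(t)\in\q_j$ if and only if
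$\alpha(t)\in\p_j$. Finally $\alpha'(t)\notin\q_0$, because $\gamma(t)\ne0$.
Thus $C'$ has fewer bad primes than $C$.
\end{proof}

To pass to mixed characteristic we use two standard facts about the Witt
vectors $W_n$ of length $n$; see \cite[\S3]{BMS1}. First, for any
$\Z/p^n$-algebra $E$ the last ghost component induces a ring map
\[
\theta_E\colon W_n(E/pE)\to E,\qquad
(a_0,\dots,a_{n-1})\mapsto\sum_{i=0}^{n-1}p^i\,\tilde a_i^{\,p^{n-1-i}},
\]
where $\tilde a_i\in E$ is any lift of $a_i$. This map is natural in $E$. When
$E=W_n(S)$ with $S$ perfect, we have $E/pE=S$, and $\theta_E$ is the
automorphism $F^{n-1}$ of $W_n(S)$. This follows from the expansion
$(a_0,\dots,a_{n-1})=\sum p^i[a_i^{1/p^i}]$.

Second, a perfectoid ring $B$ has the form $W(S)/(\xi)$ with $S$ perfect
\cite[Lemma 3.10]{BMS1}, and $\xi$ is a nonzerodivisor of $W(S)$. If $B$ is
$p$-torsion-free, then the image of $\xi$ in $S$ is also a nonzerodivisor. For
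if $\xi a=pb$ in $W(S)$, then $b=\xi c$ for some $c$, and hence $a=pc$. The
same lemma of \cite{BMS1} shows that the $p$-adic completion of $R^+$ is
perfectoid for any domain $R$ of characteristic zero. Indeed, $p^{1/p}$ is a
nonzerodivisor, and Frobenius maps $R^+/p^{1/p}R^+$ bijectively onto
$R^+/pR^+$.

We can now prove the structure theorem.

\begin{thm}\label{main}
Let $S$ be a perfect $\Fp$-algebra and let $n\geq 1$.
\begin{enumerate}
\item The ring $S$ is a direct limit of complete intersections over $\Fp$.
\item If the image of $\xi\in W_n(S)$ in $S$ is a nonzerodivisor, then
$W_n(S)/(\xi)$ is a direct limit of complete intersections over $\Z/p^n$.
\item If $B$ is a $p$-torsion-free perfectoid ring, then $B/p^nB$ is a direct
limit of complete intersections over $\Z/p^n$.
\end{enumerate}
In particular, for any domain $R$, the ring $R^+$ is a direct limit of complete
intersections if $R$ has characteristic $p$, and $R^+/p^nR^+$ is one if $R$ has
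characteristic zero.
\end{thm}

\begin{proof}
(1) Let $\psi\colon A\to S$ be a map from a finitely generated $\Fp$-algebra,
and choose a factorization \eqref{frob}. Then
$\psi=(F^{-e}\psi\pi)\circ\alpha$, so $\psi$ factors through $T$.

(2) Let $A=(\Z/p^n)[X]/(f_1,\dots,f_l)$, where $X$ is a finite list of
variables, and let $\psi\colon A\to W_n(S)/(\xi)$ be a ring map. Lift $\psi(X)$
to a list $x$ in $W_n(S)$. Then $f_j(x)=\xi b_j$ for some $b_j\in W_n(S)$. Let
$x'$, $b_j'$ and $\xi'$ be the images of $x$, $b_j$ and $\xi$ under
$F^{-(n-1)}$. Let $A_0\subseteq S$ be the subring generated by their finitely
many Witt coordinates. In $W_n(A_0)$ we have
\begin{equation}\label{rel}
f_j(x')=\xi'b_j' .
\end{equation}
The image $t\in A_0$ of $\xi'$ is a $p^{n-1}$th root of the image of $\xi$ in
$S$, so it is a nonzerodivisor of $S$. Apply Proposition~\ref{move} to obtain
$A_0\xrightarrow{\alpha}T\xrightarrow{\sigma}S$. Write
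$T=\Fp[y_1,\dots,y_m]/(g_1,\dots,g_r)$ with $\dim T\le m-r$.

Lift each $g_i$ to $\tilde g_i\in(\Z/p^n)[y]$, and lift the list $\sigma(y)$ to
a list $\eta$ in $W_n(S)$. The kernel of $W_n(S)\to S$ is generated by $p$, so
$\tilde g_i(\eta)=pv_i$ for some $v_i\in W_n(S)$. Put
\[
E=(\Z/p^n)[y,V_1,\dots,V_r]/(\tilde g_1-pV_1,\dots,\tilde g_r-pV_r).
\]
Then $E/pE=T[V]$. The assignments $y\mapsto\eta$ and $V_i\mapsto v_i$ define a
map $\tilde\sigma\colon E\to W_n(S)$ whose reduction modulo $p$ extends
$\sigma$. Let $\beta$ be the composite
\[
W_n(A_0)\xrightarrow{\ W_n(\alpha)\ }W_n(T[V])\xrightarrow{\ \theta_E\ }E .
\]
By naturality of $\theta$, the map $\tilde\sigma\beta$ is the restriction of
$F^{n-1}$ to $W_n(A_0)$. So $\tilde\sigma$ sends $\beta(x')$ to $x$, and sends
$z=\beta(\xi')$ to $\xi$. By \eqref{rel}, the assignment $X\mapsto\beta(x')$
defines a map $A\to E/zE$, and the composite
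\[
A\to E/zE\to W_n(S)/(\xi)
\]
is $\psi$. Modulo $p$, the element $z$ equals $\alpha(t)^{p^{n-1}}$, which is a
nonzerodivisor of $T[V]$. Hence $\dim E/zE\le m-1$. As $E/zE$ is presented by
$m+r$ variables and $r+1$ relations, it is a complete intersection over
$\Z/p^n$.

Part (3) follows from (2) and the description of perfectoid rings above. For
the last assertion, $R^+$ is perfect in characteristic $p$. In characteristic
zero its $p$-adic completion is perfectoid and $p$-torsion-free, and completion
does not change $R^+/p^nR^+$.
\end{proof}

Theorem~\ref{main} holds whatever the singularities of $R$. They reappear when
we ask for complete intersections \emph{over $R$}. Below, $H_i(R,B,M)$ denotes
Andr\'e--Quillen homology \cite{An}. It commutes with direct limits in $B$, and
it vanishes for $i\geq2$ when $B$ is an lci $R$-algebra or when $R\to B$ is a
field extension. A Noetherian local ring $R$ with residue field $k$ is regular
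if and only if $H_2(R,k,k)=0$. The cotangent complex of a map of perfect
$\Fp$-algebras is zero \cite[\S3]{BMS1}.

\begin{thm}\label{kunz}
\ \begin{enumerate}
\item If $R$ is a regular Noetherian $\Fp$-algebra, then every perfect
$R$-algebra is a direct limit of lci $R$-algebras.
\item Let $R$ be a Noetherian domain that either has characteristic $p$ or is
essentially of finite type over $\Z$. Then $R_\p$ is regular for all primes
$\p$ containing $p$ if and only if $R^+/pR^+$ is a direct limit of lci
$R$-algebras.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $S$ be a perfect $R$-algebra, and let $\psi\colon A\to S$ be a map of
$R$-algebras with $A=R[X]/(f_1,\dots,f_r)$. Apply Lemma~\ref{perturb} with
$P=R[X]$, and form \eqref{frob}. Let $R_1$ denote $R$ viewed as an $R$-algebra
through $F^e$, and regard $T=R_1[X,u]/(g_1,\dots,g_r)$ as an $R$-algebra
accordingly. Then $\alpha\colon A\to T$ and $F^{-e}\psi\pi\colon T\to S$ are
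maps of $R$-algebras, and their composite is $\psi$. It remains to replace $T$
by an algebra of finite type over $R$.

By Popescu's theorem, $R$ is a direct limit of smooth $\Fp$-algebras
$D_\lambda$. Let $R_\lambda$ be the base change of
$F^e\colon D_\lambda\to D_\lambda$ along $D_\lambda\to R$. Then $R_1$ is the
direct limit of the $R_\lambda$. Each $R_\lambda$ is finite, flat and lci over
$R$, and so is Cohen--Macaulay. Both $R\to R_\lambda$ and $R\to R_1$ induce
universal homeomorphisms of spectra. Therefore
\[
\Spec R_1[X,u]\to\Spec R_\lambda[X,u]
\]
is a homeomorphism.

Descend the $g_i$ to some $R_\lambda[X,u]$, and consider only indices beyond
this one. The homeomorphism shows that every minimal prime of
$(g_1,\dots,g_r)R_\lambda[X,u]$ has height $r$. Hence the $g_i$ are locally a
regular sequence. So $T_\lambda=R_\lambda[X,u]/(g_1,\dots,g_r)$ is lci over
$R_\lambda$, and thus over $R$. Since $T$ is the direct limit of the
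$T_\lambda$, the map $\alpha$ factors through one of them.

(2) Put $B=R^+/pR^+$, and suppose first that $R$ is regular at the primes
containing $p$. In characteristic $p$ we apply (1). Otherwise $B=0$, or $R$ has
characteristic zero. In the latter case write $R=U^{-1}R_0$ with $R_0$ finitely
generated over $\Z$. A finitely presented $R$-algebra has the form $U^{-1}A_0$
with $A_0$ finitely generated over $R_0$. Given a map $U^{-1}A_0\to B$,
Theorem~\ref{main} factors $A_0/pA_0\to B$ through a complete intersection $T$
over $\Fp$. The given map then factors through $U^{-1}T$. Write
$U^{-1}T=R[Y]/J$. At each prime containing $J$, the ring $R[Y]$ is regular and
its quotient by $J$ is a complete intersection. So $J$ is locally generated by
a regular sequence \cite[Theorem 2.3.3]{BH}.

Conversely, suppose that $B$ is a direct limit of lci $R$-algebras. Let $\p$ be
a prime of $R$ containing $p$, with residue field $k$. Let $\kappa$ be the
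residue field of a prime of $R^+$ lying over $\p$; it is algebraically closed.
Since $H_2(R,B,\kappa)=0$, the Jacobi--Zariski sequence shows that
\begin{equation}\label{jz}
H_2(R,\kappa,\kappa)\to H_2(B,\kappa,\kappa)
\end{equation}
is injective. This map factors through $H_2(R^+,\kappa,\kappa)$, which we claim
is zero.

In characteristic $p$ the claim holds because $R^+$ and $\kappa$ are perfect.
In characteristic zero, let $\mathfrak a\subset R^+$ be generated by a
compatible system of $p$-power roots of $p$. This ideal is flat and idempotent,
so the cotangent complex of $R^+\to R^+/\mathfrak a$ vanishes. The ring
$R^+/\mathfrak a$ is perfect: every element of $R^+$ is a $p$th power, and if
$p^{1/p^j}$ divides $a^p$ then $p^{1/p^{j+1}}$ divides $a$. So the cotangent
complex of $R^+/\mathfrak a\to\kappa$ also vanishes, which proves the claim.

It follows from \eqref{jz} that $H_2(R,\kappa,\kappa)=0$. As
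$H_3(k,\kappa,\kappa)=0$, the Jacobi--Zariski sequence for $R\to k\to\kappa$
gives $H_2(R_\p,k,k)\otimes_k\kappa=0$. Thus $R_\p$ is regular.
\end{proof}

Two natural strengthenings of these theorems are false. The first concerns
flatness. Let $R=k[[x,y,z]]$ with $k$ algebraically closed of characteristic
$p$. Then $R^+$ is flat over $R$ by \cite{HH}, and it is a direct limit of lci
$R$-algebras by Theorem~\ref{kunz}. Nevertheless it is not a direct limit of
\emph{flat} lci $R$-algebras. If it were, every module-finite extension of $R$
inside $R^+$ would map to a faithfully flat $R$-algebra of finite type. By
\cite[17.16.2]{EGA} and the completeness of $R$, it would then map to a nonzero
finite flat $R$-algebra. This contradicts Bhatt's theorem that the completed
cone over an abelian surface has no module-finite Cohen--Macaulay extension
\cite{BhSmall}. The same obstruction is used by Andr\'e and Fiorot \cite{AF}.

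The second concerns the singular locus. Obstructions to writing $R^+$ as a
limit of regular rings are discussed in \cite[\S4]{AD}, and we claim no novelty
for that case of the next statement.

\begin{prop}
Let $R$ be a Noetherian domain of characteristic $p$ and dimension at least
two. Then $R^+$ is not a direct limit of locally factorial Noetherian rings
that are regular in codimension two. In particular, it is not a direct limit of
complete intersections that are regular in codimension three.
\end{prop}

\begin{proof}
The second assertion follows from the first, since such complete intersections
are locally factorial \cite[XI, 3.14]{SGA2}.

Choose $x,y\in R$ and a prime $\p$ of height two that is minimal over $(x,y)$.
By going up, there is a prime $\q$ of $R^+$ of height two over $\p$. Neither of
$x$ and $y$ divides the other in $(R^+)_\q$. Otherwise the same would hold in
$R'_{\q\cap R'}$ for some module-finite extension $R'$ of $R$. There
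$\q\cap R'$ is minimal over $(x,y)$ and has height at least two, contrary to
Krull's principal ideal theorem.

Let $\Phi(X,Y,Z)$ be a cubic form over $\Fp$, monic in $Z$, that defines a
smooth plane curve. Choose $z\in R^+$ with $\Phi(x,y,z)=0$. Suppose that $R^+$
is a direct limit as in the statement. Then $x,y,z$ and this relation descend
to one of the rings in the system. Localizing at the preimage of $\q$, we
obtain a factorial local ring $T$, regular in codimension two, that maps to
$(R^+)_\q$. In $T$ write $x=gx'$ and $y=gy'$ with $x'$ and $y'$ coprime.
Neither $x'$ nor $y'$ is a unit. The element $z'=z/g$ is integral over $T$, so
it lies in $T$, and $\Phi(x',y',z')=0$.

Localize at a minimal prime of $(x',y')$. We obtain a two-dimensional regular
local ring in which $J=(x',y',z')$ is primary to the maximal ideal. The ideal
$J$ becomes invertible after finitely many blowups of closed points. Take a
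shortest such sequence. The resulting invertible sheaf has positive degree on
the last exceptional curve, and it is generated by $x',y',z'$. So
$(x':y':z')$ is a nonconstant map from a projective line over a field to the
smooth cubic $\Phi=0$. No such map exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} I. M. Aberbach, \emph{The vanishing of $\Tor_1^R(R^+,k)$ implies
that $R$ is regular}, Proc. Amer. Math. Soc. \textbf{133} (2005), 27--29.

\bibitem{An} M. Andr\'e, \emph{Homologie des alg\`ebres commutatives},
Springer, 1974.

\bibitem{AF} Y. Andr\'e and L. Fiorot, \emph{On the canonical, fpqc, and finite
topologies on affine schemes. The state of the art}, arXiv:1912.04957.

\bibitem{AD} B. Antieau and R. Datta, \emph{Valuation rings are derived
splinters}, arXiv:2002.01067.

\bibitem{Av} L. L. Avramov, \emph{Locally complete intersection homomorphisms
and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of
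Math. \textbf{150} (1999), 455--487.

\bibitem{BhSmall} B. Bhatt, \emph{On the non-existence of small
Cohen--Macaulay algebras}, J. Algebra \textbf{411} (2014), 1--11.

\bibitem{BhCM} B. Bhatt, \emph{Cohen--Macaulayness of absolute integral
closures}, arXiv:2008.08070.

\bibitem{BIM} B. Bhatt, S. B. Iyengar and L. Ma, \emph{Regular rings and
perfect(oid) algebras}, Comm. Algebra \textbf{47} (2019), 2367--2383.

\bibitem{BMS1} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic
Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem{BMS2} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild
homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129}
(2019), 199--310.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
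alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)},
North-Holland, 1968.

\bibitem{Hay} K. Hayashi, \emph{Regular rings and perfectoid towers},
arXiv:2605.27337.

\bibitem{HH} M. Hochster and C. Huneke, \emph{Infinite integral extensions and
big Cohen--Macaulay algebras}, Ann. of Math. \textbf{135} (1992), 53--89.

\bibitem{Kunz} E. Kunz, \emph{Characterizations of regular local rings of
characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{Pop} D. Popescu, \emph{General N\'eron desingularization and
approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{PopV} D. Popescu, \emph{Valuation rings as limits of complete
intersection rings}, arXiv:2004.11004.

\bibitem{PopE} D. Popescu, \emph{Extension of valuation rings as limits of
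complete intersection algebras}, arXiv:2609.00767.

\bibitem{Sch} H. Schoutens, \emph{On the vanishing of Tor of the absolute
integral closure}, J. Algebra \textbf{275} (2004), 567--574.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project},
\texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
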